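\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}{\mathit{rev}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{The Exact Revenue Loss in Shrinking Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller with one item faces $k+1$ bidders with correlated values. One of them has a fixed value, lower than all the others, and leaves the market. Dobzinski and Uziely showed that this can destroy a fraction $\frac1{e+1}$ of the revenue of dominant strategy, ex-post individually rational mechanisms. We show that it can destroy a fraction arbitrarily close to $\frac{1}{e^{1-1/k}+1}$, which is optimal for every $k$. As a consequence, the guarantee of Chen, Hu, Lu, and Wang for the $k$-lookahead auction is tight for every $k$. This answers a question of Dobzinski and Uziely.

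We also study markets with $m$ identical items, and find the worst-case loss up to an error that vanishes as $k$ grows, uniformly in $m$.
\end{abstract}

\section{Introduction}

What is the least valuable customer worth to a seller? Consider an auction for one item with $n=k+1$ bidders whose values come from a known joint distribution. The last bidder is \emph{weak}: his value is a constant, and it is always below the values of the other $k$ bidders. We compare the optimal revenue with him and without him, over dominant strategy, ex-post individually rational mechanisms.

Dobzinski and Uziely \cite{DU} discovered that the departure of the weak bidder can reduce the revenue to a fraction $\frac e{e+1}\approx0.731$ of what it was, however large the market is. On the other hand, a theorem of Chen, Hu, Lu, and Wang \cite{CHLW} implies that a fraction $\frac{e^{1-1/k}}{e^{1-1/k}+1}$ always survives. The two bounds meet only in the limit, and the correct answer for each $k\ge3$ was posed as an open question in \cite{DU}. We settle it.

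\vspace{0.1in}\noindent\textbf{Theorem (informal):} For every $k\ge2$ there is a finitely supported distribution over the values of $k$ bidders and one weak bidder such that:
\begin{itemize}
\item With the weak bidder, a deterministic mechanism earns $1$ in expectation (after scaling).
\item Without him, no mechanism, even a truthful in expectation one, earns more than $\frac{e^{1-1/k}}{e^{1-1/k}+1}$, up to an arbitrarily small error.
\end{itemize}

The surviving fraction is thus about $0.661$ for $k=3$, $0.679$ for $k=4$, and $0.711$ for $k=10$. In fact we obtain a whole tight curve, which gives the largest contribution of the weak bidder as a function of the ratio between the remaining revenue and his value.

Next we drop the assumption that there is only one item. Suppose that there are $m$ identical items, $k\ge m$ unit-demand bidders who stay, and $m$ weak bidders who leave. The single-item answer suggests that the weak bidders can multiply the revenue by $1+e^{m/k-1}$. We prove that they can never do more, but in large markets the true factor is a different one.

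\vspace{0.1in}\noindent\textbf{Theorem (informal):} With $m$ items, the largest factor by which the weak bidders can multiply the revenue is $1+G(m/k)+o(1)$ as $k\to\infty$, uniformly in $m$, where
\begin{equation}\label{eq:G}
G(\gamma)=\sup_{s>0}\frac{(s+\gamma)\ln(1+s)}{s(1+s)} .
\end{equation}

We have $G(0)=1/e$, $G(\gamma)=\gamma$ for $\gamma\ge\frac23$, and $G(\gamma)<e^{\gamma-1}$ for $0<\gamma<1$. For fixed $m$ and $k$ with $1<m<k$ we do not know the exact factor. We show that it lies between $1+1/e$ and $1+e^{m/k-1}$.

\subsection*{Connection to Previous Work}

The $k$-lookahead auction is the best auction that may sell only to the $k$ highest bidders. Ronen \cite{Ronen} proved that for $k=1$ it earns half of the optimal revenue, which is tight. Dobzinski, Fu, and Kleinberg \cite{DFK} proved a guarantee of $\frac{2k-1}{3k-1}$. Chen et al.\ \cite{CHLW} raised it to $\frac{e^{1-1/k}}{e^{1-1/k}+1}$ and gave a matching example for $k=2$. The examples in these two papers have ratios that tend to $1$ with $k$. The market of \cite{DU} showed that the ratio never exceeds $\frac e{e+1}$. Later accounts \cite{FGTW,DS} quote these bounds, and we know of no improvement. Our first theorem determines the ratio for all $k$ (Corollary \ref{cor:lookahead}). For several items, Chawla, Fu, and Karlin \cite{CFK} extended Ronen's factor of $\frac12$ to all matroid settings. This corresponds to the case $k=m$ of our bound $1+e^{m/k-1}$.

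Our construction takes two ideas from \cite{DU}. The value of a high bidder is drawn from a nested family of equal revenue distributions, and the member of the family is hidden in a modular sum of the low-order digits of the other bids. We make the identity of the high bidder random, add a state in which nobody is high, and hide a separate signal for every bidder. We also replace the iterative repair of mechanisms in \cite{DU} by a short weak duality argument.

Our revenue guarantees build on the fixed price and pivot auctions of \cite{DFK}, which we extend to a variable number of pivots, and on random sampling as in \cite{GHKSW}. For $m=1$ the guarantee that we obtain is the one of \cite{CHLW}; what is new in that case is the matching market.

\section{Preliminaries}

There are $m$ identical items and each bidder wants at most one. A mechanism assigns to every profile $v$ of non-negative bids allocation probabilities $x_i(v)\in[0,1]$ with $\sum_ix_i(v)\le m$, and expected payments $p_i(v)\geq0$. All mechanisms are \emph{ex-post individually rational}, that is, $p_i(v)\le v_ix_i(v)$. They are also \emph{truthful in expectation}: for all $v_{-i}$, bidding $v_i$ maximizes the expected utility of a bidder with value $v_i$. We use the standard characterization.

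\begin{proposition}[\cite{Myerson}]\label{prop:myerson}
A pair $(x,p)$ with feasible $x$ is such a mechanism if and only if each $x_i$ is non-decreasing in $v_i$ and $p_i(v)=v_ix_i(v)-\int_0^{v_i}x_i(z,v_{-i})\,dz$.
\end{proposition}

As in \cite{DU}, distributions are discrete, and $\rev(\mathcal D)$ is the supremum of the expected revenue under $\mathcal D$. A \emph{market} is a distribution $\cH$ over the values of $k\ge m$ \emph{strong} bidders and $m$ \emph{weak} bidders. The weak bidders share one fixed positive value, which we scale to $1$, and the values of the strong bidders are always larger than $1$. Let $\cH^-$ be the marginal distribution of the strong bidders. Selling at price $1$ shows that $\rev(\cH^-)\ge m$. Define
\[
g(m,k)=\sup_{\cH}\frac{\rev(\cH)}{\rev(\cH^-)}-1 ,
\]
where $\cH$ ranges over the markets with $\rev(\cH^-)<\infty$. In the worst case, a fraction $1/(1+g(m,k))$ of the revenue survives the shrinkage.

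All our results remain true if $\rev$ is defined by deterministic mechanisms. Indeed, the mechanism that we design for our hard markets is deterministic. The auxiliary mechanisms of Section \ref{sec:many} are mixtures of deterministic ones whenever they are built from deterministic ones.

\section{A Market with a Revenue Loss of $\frac1{e^{1-1/k}+1}$}\label{sec:one}

For $1<R<k$ let
\[
\Gamma_k(R)=b\left(\frac1k+\ln\frac Rb\right),\qquad\text{where } b=\frac{k(R-1)}{k-1}.
\]

\begin{theorem}\label{thm:one}
Let $m=1$ and $k\ge2$.
\begin{enumerate}
\item For every $R\in(1,k)$ and $\delta>0$ there is a finitely supported market with $R\le\rev(\cH^-)\le R+\delta$ and $\rev(\cH)\ge R+\Gamma_k(R)-\delta$.
\item Every market with $\rev(\cH^-)=R\in(1,k)$ has $\rev(\cH)\le R+\Gamma_k(R)$.
\item $g(1,k)=e^{1/k-1}$. Equivalently, $\inf_{\cH}\frac{\rev(\cH^-)}{\rev(\cH)}=\frac{e^{1-1/k}}{e^{1-1/k}+1}$.
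\end{enumerate}
\end{theorem}

As $R\to k$ we have $\Gamma_k(R)\to1$, which is the most that a bidder with value $1$ can ever contribute. Part 2 and the upper bound in part 3 are the case $m=1$ of Corollary \ref{cor:upper}. This section constructs the markets. Their main features are as follows.
\begin{itemize}
\item With some probability, one uniformly random strong bidder is \emph{high}. Otherwise nobody is. Strong bidders who are not high have values close to $1$.
\item Every strong bidder $i$ has a \emph{signal} $h_i$, which is the right price for him in case he is high. It can be recovered from the bids of all the other strong bidders together, but not from fewer bids.
\end{itemize}

Before the shrinkage, the seller offers the high bidder the price $h_i$ and falls back on the weak bidder. Afterwards the seller has two difficulties. First, a low bidder makes a poor fallback, since the decision to sell to him essentially cannot depend on the signal of the high bidder. This is the source of the loss in \cite{DU}. Second, to sell when nobody is high, the seller must offer price $1$ to a bidder who may turn out to be high. We make the state with no high bidder as likely as possible subject to this offer being unprofitable. This produces the term $1/k$.

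\subsection{The Distribution}

We describe the construction for any $m$ and any $k\ge\max(m,2)$, since Section \ref{sec:many} uses it too. Its parameters are numbers $\lambda,c>0$ with $t_0:=\lambda+c>1$, a distribution $Q$ over subsets of $[k]$, and two large integers $L$ and $d$.

\begin{definition}
Let $w$ be a non-negative function on subsets of $[k]$ with $w(S)=\lambda$ for all $S\ne\emptyset$. The tuple $(\lambda,c,Q,w)$ is \emph{admissible} if for all $U\subseteq[k]$ and $i\notin U$,
\begin{equation}\label{eq:adm}
(1-w(U))\,Q(U)\le(t_0-1)\,Q(U\cup\{i\}).
\end{equation}
\end{definition}

The function $w$ appears only in the analysis, where it serves as a Lagrange multiplier for the supply.

\subsubsection{Levels and Signals}

Let $t_j=t_0+j/\sqrt L$, $\cT=\{t_0,\dots,t_L\}$, and $V=\{1\}\cup\cT$. Let $h$ and $\xi$ be independent random elements of $\cT$ such that for all $a\in\cT$,
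\[
\Pr[h\ge a]=\frac c{t_0}\cdot\frac a{a-\lambda},\qquad\Pr[\xi\ge a]=\frac{t_0}a .
\]
Both expressions decrease in $a$ and equal $1$ at $t_0$, so they define distributions. Put $\tau=\min(h,\xi)$, $\pi(a)=\Pr[h=a]$, $f(a)=\Pr[\tau=a]$, and $\sigma_L=\Pr[\tau=h]$.

\begin{lemma}\label{lem:facts}
For all $a,\eta\in\cT$:
\begin{enumerate}
\item $a\cdot\Pr[\tau\ge a\mid h=\eta]=t_0\cdot\one[a\le\eta]$.
\item $t_0\pi(\eta)-\lambda f(\eta)=c\cdot\one[\eta=t_L]$.
\item $\lim_{L\to\infty}\sigma_L=1-\frac c\lambda\ln\left(1+\frac\lambda c\right)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item holds by definition. By independence $\Pr[\tau\ge a]=\frac c{a-\lambda}$, so $t_0\Pr[h\ge a]=c+\lambda\Pr[\tau\ge a]$. Taking differences between consecutive points of $\cT$ gives the second item for $\eta<t_L$, and the identity itself gives it for $\eta=t_L$. The third item is proved in Appendix \ref{app:sigma}.
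\end{proof}

Draw the set $S$ of high bidders from $Q$. Independently, draw $k$ independent copies $(h_i,\tau_i)$ of $(h,\tau)$. The \emph{signal} of bidder $i$ is $h_i$. His \emph{level} is $\ell_i=\tau_i$ if $i\in S$, and $\ell_i=1$ otherwise.

\subsubsection{Encoding the Signals}

Take $d$ so large that $1/d$ is smaller than every gap between points of $V$. Fix an injection $\kappa:\mathbb Z_{L+1}^{k-1}\to(0,1)$. Given any $\ell\in V^k$ and $h\in\cT^k$, define a random profile $\mathrm{Enc}(\ell,h)$ by the following independent choices.
\begin{itemize}
\item For each $i$, draw \emph{shares} $(\rho_{ji})_{j\ne i}$ in $\mathbb Z_{L+1}$, uniformly subject to $\sum_{j\ne i}\rho_{ji}$ being the index of $h_i$ in $\cT$.
\item For each $j$, draw $r_j$ uniformly from $\{0,\dots,d-1\}$.
\end{itemize}
The value of bidder $j$ is
\[
v_j=\ell_j+\frac{r_j+\kappa\big((\rho_{ji})_{i\ne j}\big)}{d^2}\in\left(\ell_j,\ \ell_j+\tfrac1d\right).
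\]
The market $\cH$ is obtained by drawing $(\ell,h)$ as above, giving the strong bidders the values $\mathrm{Enc}(\ell,h)$, and adding the weak bidders. Its support is finite, and all strong values exceed $1$.

The number $v_j$ determines $\ell_j$ and the shares held by $j$. Hence $v_{-i}$ determines $h_i$. In contrast, for $i'\ne i$ the profile $v_{-i}$ misses the share $\rho_{ii'}$, and the remaining shares of $h_{i'}$ are uniform whatever $h_{i'}$ is. Therefore:
\begin{quote}
$(*)$ Under $\mathrm{Enc}(\ell,h)$, the law of $v_{-i}$ depends only on $(\ell_{-i},h_i)$, and $v_{-i}$ is independent of $r_i$.
\end{quote}

\subsection{Outline of the Proof of Theorem \ref{thm:one}}

We first pass to a simpler model, in which the offer to a bidder depends only on the levels of the others and on his own signal.

\begin{definition}
A \emph{signal mechanism} consists of numbers $y_i(a\mid\ell_{-i},\eta)\ge0$, for $i\in[k]$, $a\in V$, $\ell_{-i}\in V^{k-1}$, and $\eta\in\cT$, with $\sum_ay_i(a\mid\ell_{-i},\eta)\le1$. Its allocations and payments are
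\[
X_i(\ell,\eta)=\sum_{a\le\ell_i}y_i(a\mid\ell_{-i},\eta),\qquad P_i(\ell,\eta)=\sum_{a\le\ell_i}a\cdot y_i(a\mid\ell_{-i},\eta).
\]
We require that $\sum_iX_i(\ell,h_i)\le m$ for all $\ell\in V^k$ and $h\in\cT^k$. Its revenue is $\E\sum_iP_i(\ell,h_i)$.
\end{definition}

Thus $y_i(a\mid\ell_{-i},\eta)$ is the probability of offering price $a$. The next two lemmas bound the revenue after the shrinkage. They are proved in Subsections \ref{sub:reduce} and \ref{sub:dual}.

\begin{lemma}\label{lem:reduce}
The revenue of every mechanism under $\cH^-$ exceeds the revenue of some signal mechanism by at most $k(t_L+L+3)/d$.
\end{lemma}

\begin{lemma}\label{lem:dual}
If $(\lambda,c,Q,w)$ is admissible, then every signal mechanism has revenue at most $m\,\E[w(S)]+c\,\E|S|$.
\end{lemma}

For the revenue before the shrinkage, let $\mu=\E\big[|S|\cdot\one[|S|\le m]\big]$.

\begin{lemma}\label{lem:before}
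There is a deterministic mechanism with revenue $m+(t_0-\sigma_L)\mu$ under $\cH$. Moreover, $\rev(\cH^-)\ge t_0\mu$.
\end{lemma}
\begin{proof}
Consider a strong bidder $i$. Suppose that the other strong bids all have the form produced by $\mathrm{Enc}$, and that fewer than $m$ of them are at least $t_0$. Then decode $h_i$ from them and offer $i$ an item at price $h_i$. Otherwise make him no offer. Every strong winner bids at least $t_0$, and if there is such a winner then at most $m$ strong bidders do so. Hence at most $m$ items are sold, at every profile. If $j$ items remain, offer one to each of the first $j$ weak bidders at price $1$. No offer depends on the bid of its recipient, so the mechanism is truthful.

Under $\cH$, a strong bidder $i$ wins exactly when $i\in S$, $|S|\le m$, and $\tau_i=h_i$. By Lemma \ref{lem:facts}, $\E[h\cdot\one[\tau=h]]=t_0$. So the strong bidders pay $t_0\mu$ and take $\sigma_L\mu$ items in expectation. The weak bidders buy the rest. The offers to strong bidders ignore the weak bids, which gives the second claim.
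\end{proof}

Choosing first $L$ and then $d$ large enough, we get:

\begin{corollary}\label{cor:market}
For every admissible tuple and every $\delta>0$ there is a finitely supported market with
\begin{align*}
t_0\mu\le\rev(\cH^-)&\le m\,\E[w(S)]+c\,\E|S|+\delta,\\
\rev(\cH)&\ge m+\left(t_0-1+\frac c\lambda\ln\Big(1+\frac\lambda c\Big)\right)\mu-\delta .
\end{align*}
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Given $R\in(1,k)$, set
\[
\lambda=1,\quad c=\frac{k(R-1)}{k-R},\quad Q(\emptyset)=\frac c{k+c},\quad Q(\{i\})=\frac1{k+c}\ \ (i\in[k]),\quad w(\emptyset)=0 .
\]
Condition \eqref{eq:adm} holds with equality for $U=\emptyset$, and its left side is $0$ for every other $U$. We have $\mu=\E|S|=\E[w(S)]=\frac k{k+c}$. Also $(1+c)\mu=R$, $c\mu=b$, and $1-\mu=b/k$. Corollary \ref{cor:market} now gives $R\le\rev(\cH^-)\le R+\delta$ and
\[
\rev(\cH)+\delta\ \ge\ 1+c\mu+c\mu\ln\Big(1+\frac1c\Big)=R+\frac bk+b\ln\frac Rb .
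\]
This is part 1. Choose $R$ so that $c=1/(e^{1-1/k}-1)$. Then $R/b=e^{1-1/k}$ and $\Gamma_k(R)=b=e^{1/k-1}R$, so $g(1,k)\ge e^{1/k-1}$. The remaining claims follow from Corollary \ref{cor:upper}.
\end{proof}

\begin{corollary}\label{cor:lookahead}
For all $n>k\ge2$, the worst-case ratio between the revenue of the $k$-lookahead auction and the optimal revenue, with one item and $n$ bidders, is exactly $\frac{e^{1-1/k}}{e^{1-1/k}+1}$.
\end{corollary}
\begin{proof}
That the ratio is at least this number is the theorem of \cite{CHLW}. For the converse, add $n-k-1$ bidders with value $0$ to our market. The $k$ highest bidders are always the strong ones and the other bids are constant. So the $k$-lookahead auction earns at most $\rev(\cH^-)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:reduce}}\label{sub:reduce}

Let $(x,p)$ be a mechanism for the strong bidders. Fix any $\ell\in V^k$ and $h\in\cT^k$, and take expectations over $v\sim\mathrm{Enc}(\ell,h)$. Define
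\[
X_i(\ell,h_i)=\E\big[x_i(\ell_i+r_i/d^2,\,v_{-i})\big].
\]
By $(*)$ this depends on $h$ only through $h_i$, and it is non-decreasing in $\ell_i$. Let $y_i(\cdot\mid\ell_{-i},h_i)$ be its increments along $V$, where the increment at level $1$ is the value at that level.

The value $v_i$ lies between $\ell_i+r_i/d^2$ and $\ell_i+(r_i+1)/d^2$. Since $r_i$ is uniform and independent of $v_{-i}$, the expected allocations at these two bids differ by a telescoping sum, which is at most $1/d$. By monotonicity,
\begin{equation}\label{eq:sandwich}
X_i(\ell,h_i)\le\E[x_i(v)]\le X_i(\ell,h_i)+1/d .
\end{equation}
Summing the left inequality over $i$ gives $\sum_iX_i(\ell,h_i)\le m$. Hence $y$ is a signal mechanism.

We turn to the payments. Write $X(a)=X_i((a,\ell_{-i}),h_i)$, and let $a^+$ be the successor of $a$ in $V$. For a level $a<\ell_i$ and $z\in[a+1/d,a^+]$, we have $\E[x_i(z,v_{-i})]\ge X(a)$. Proposition \ref{prop:myerson} and \eqref{eq:sandwich} give
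\begin{align*}
\E[p_i(v)]&\le\Big(\ell_i+\frac1d\Big)\Big(X(\ell_i)+\frac1d\Big)-\sum_{a<\ell_i}\Big(a^+-a-\frac1d\Big)X(a)\\
&\le\ell_iX(\ell_i)-\sum_{a<\ell_i}(a^+-a)X(a)+\frac{t_L+L+3}d .
\end{align*}
By summation by parts, the first two terms of the last line add up to $P_i(\ell,h_i)$. Summing over $i$ and averaging over $(\ell,h)$ proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:dual}}\label{sub:dual}

We apply the supply constraint at a modified vector of signals, in which every high bidder meets his price exactly. Let $h_i^*=\tau_i$ for $i\in S$, and $h_i^*=h_i$ for $i\notin S$. Multiplying the constraint at $(\ell,h^*)$ by $w(S)\geq0$ and taking expectations,
\[
\sum_i\E[w(S)X_i(\ell,h^*_i)]\le m\,\E[w(S)].
\]
So it suffices to prove, for each $i$, that
\begin{equation}\label{eq:bidder}
\E\big[P_i(\ell,h_i)-w(S)X_i(\ell,h_i^*)\big]\le c\Pr[i\in S].
\end{equation}

Split the expectation according to $\ell_{-i}$. This vector determines $U=S\setminus\{i\}$. Its probability jointly with $i\notin S$ is $Q_0$, and jointly with $i\in S$ is $Q_1$, where
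\[
Q_0=Q(U)\prod_{j\in U}f(\ell_j),\qquad Q_1=Q(U\cup\{i\})\prod_{j\in U}f(\ell_j).
\]
The pair $(h_i,\tau_i)$ is independent of both events. The contribution of $\ell_{-i}$ to the left side of \eqref{eq:bidder} is therefore $\sum_{\eta\in\cT}\sum_{a\in V}C(a,\eta)\,y_i(a\mid\ell_{-i},\eta)$, with the following coefficients.

A price $a\in\cT$ is accepted only if $i\in S$. In that case $h_i^*=\eta$ has probability $f(\eta)$ and implies $\ell_i=\eta$. So, by Lemma \ref{lem:facts},
\begin{align*}
C(a,\eta)&=Q_1\pi(\eta)\,a\Pr[\tau\ge a\mid h=\eta]-\lambda Q_1f(\eta)\one[a\le\eta]\\
&=Q_1\big(t_0\pi(\eta)-\lambda f(\eta)\big)\one[a\le\eta]\ \le\ cQ_1\one[\eta=t_L].
\end{align*}
The price $1$ is always accepted. By \eqref{eq:adm} and Lemma \ref{lem:facts},
\begin{align*}
C(1,\eta)&=(1-w(U))Q_0\pi(\eta)+Q_1\pi(\eta)-\lambda Q_1f(\eta)\\
&\le Q_1\big(t_0\pi(\eta)-\lambda f(\eta)\big)=cQ_1\one[\eta=t_L].
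\end{align*}
Since $\sum_ay_i(a\mid\ell_{-i},t_L)\le1$, the contribution of $\ell_{-i}$ is at most $cQ_1$. Summing over $\ell_{-i}$ gives \eqref{eq:bidder}. \qed

\section{Markets with Many Items}\label{sec:many}

Recall the function $G$ from \eqref{eq:G}. Appendix \ref{app:G} verifies that it is continuous, that $G(\gamma)\ge\gamma$, and that it has the properties listed in the introduction.

\begin{theorem}\label{thm:many}
\leavevmode
\begin{enumerate}
\item For all $m\geq1$ and $k\ge\max(m,2)$ we have $1/e\le g(m,k)\le e^{m/k-1}$.
\item $\displaystyle\lim_{k\to\infty}\ \max_{1\le m\le k}\big|g(m,k)-G(m/k)\big|=0$.
\end{enumerate}
\end{theorem}

The hard markets come from Section \ref{sec:one} with other choices of $Q$. For the upper bounds, we set aside items at price $1$ for randomly chosen strong bidders, as many as the high bids leave room for. When there are many high bids, fewer items are set aside, so each high bidder is less likely to receive a cheap offer. With many items the number of high bids can be estimated from a sample, and this is what improves $e^{\gamma-1}$ to $G(\gamma)$.

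\subsection{The Distributions}

\begin{lemma}\label{lem:lower}
For $k\ge\max(m,2)$ we have $g(m,k)\ge1/e$. If $k\to\infty$ and $m/k\to\gamma\in(0,1]$, then $\liminf g(m,k)\ge G(\gamma)$.
\end{lemma}
\begin{proof}
For the first claim let $S=[m]$ always, $\lambda=1$, $w\equiv1$, and $c=1/(e-1)$. This tuple is admissible. Up to $\delta$, Corollary \ref{cor:market} gives $\rev(\cH^-)\le m(1+c)$ and $\rev(\cH)\ge m(1+c)+mc$. Finally, $c/(1+c)=1/e$.

For the second claim fix $s>0$ and $q\in(0,\gamma)$. Put each bidder in $S$ independently with probability $q$, and set $c=\frac1{s+q}$, $\lambda=sc$, and $w\equiv\lambda$. Then $1-\lambda=qc$ and $t_0-1=(1-q)c>0$, so \eqref{eq:adm} holds with equality. For large $k$ we have $\E|S|=qk\le m$, and hence $\rev(\cH^-)\le mt_0+\delta$. By the law of large numbers $\mu=qk-o(k)$. Corollary \ref{cor:market} yields
\[
\liminf\,(1+g(m,k))\ge\frac{\gamma+q\left(t_0-1+\frac{\ln(1+s)}s\right)}{\gamma t_0},\qquad t_0=\frac{1+s}{s+q}.
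\]
As $q\uparrow\gamma$ the right side tends to $1+\frac{(s+\gamma)\ln(1+s)}{s(1+s)}$. Take the supremum over $s$.
\end{proof}

\subsection{Outline of the Proof of Theorem \ref{thm:many}}

Fix a market and let $R=\rev(\cH^-)$. For a mechanism $M=(x,p)$ for the strong bidders, define the thresholds $\theta_i(u)=\inf\{z\geq0:x_i(z,v_{-i})\ge u\}$. By Proposition \ref{prop:myerson}, $p_i(v)=\int_0^{x_i(v)}\theta_i(u)\,du$, and $\theta_i(u)\le v_i$ in this range. For $t>1$ let
\[
Y_{t,i}=\int_0^{x_i(v)}\theta_i(u)\,\one[\theta_i(u)\ge t]\,du,\qquad Y_t=\sum_iY_{t,i},\qquad W(M)=m+\int_1^\infty\frac{\E[Y_t]}{t^2}\,dt .
\]
Thus $Y_t$ is the revenue that $M$ collects through prices of at least $t$. Clearly $\E[Y_t]\le R$, and so $W(M)\le m+R$.

\begin{lemma}\label{lem:bench}
$\rev(\cH)\le\sup_MW(M)$.
\end{lemma}
\begin{proof}
Take a mechanism for $\cH$, and let $M$ be its restriction to the strong bidders with the weak bids fixed at $1$. The weak bidders pay at most $m-\sum_{i\le k}x_i$. So the revenue is at most $m+\E\sum_{i\le k}(p_i-x_i)$. Integrating the inequality $\theta-1\le\int_1^\infty\theta\,\one[\theta\ge t]\,t^{-2}dt$ over $u$ gives $p_i-x_i\le\int_1^\infty Y_{t,i}\,t^{-2}dt$.
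\end{proof}

Suppose that $k>m$. For $N\in\{0,\dots,k\}$ define
\[
\varphi_k(N)=\begin{cases}\frac{k-m}{k-N+1}&N\le m,\\ 1&N>m,\end{cases}\qquad\qquad z_k(N)=\min(N,m)\,\varphi_k(N).
\]
Let $N_t$ be the number of strong values that are at least $t$, and let $Z_t=z_k(N_t)$. The following lemma, proved in Subsection \ref{sub:pivot}, contains the mechanisms that we use.

\begin{lemma}\label{lem:pivot}
Let $k>m$. For every $M$ and every $t>1$,
\[
\E[Z_t]\le\frac{R-m}{t-1}\qquad\text{and}\qquad\E[\varphi_k(N_t)Y_t]\le R-m+\E[Z_t].
\]
\end{lemma}

\begin{corollary}\label{cor:upper}
If $m<R<k$, then $\rev(\cH)\le R+b\left(\frac mk+\ln\frac Rb\right)$, where $b=\frac{k(R-m)}{k-m}$. In all cases $\rev(\cH)\le(1+e^{m/k-1})R$.
\end{corollary}
\begin{proof}
If $R\ge k$, then $W(M)\le R+m\le(1+\frac mk)R\le(1+e^{m/k-1})R$. So let $m\le R<k$, which means that $0\le b<R$. When $Y_t>0$ we have $N_t\ge1$ and $\varphi_k(N_t)\ge\frac{k-m}k$. Lemma \ref{lem:pivot} then gives $\E[Y_t]\le\frac{bt}{t-1}$. If $b=0$ then $W(M)=m=R$. Otherwise, splitting the integral at $t=\frac R{R-b}$,
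\[
W(M)\le m+\int_1^\infty\min\Big(R,\frac{bt}{t-1}\Big)\frac{dt}{t^2}=m+b+b\ln\frac Rb=R+b\Big(\frac mk+\ln\frac Rb\Big).
\]
To finish, use Lemma \ref{lem:bench} and the inequality $\gamma+\ln u\le ue^{\gamma-1}$ with $\gamma=m/k$ and $u=R/b$.
\end{proof}

The next lemma improves this bound when $Z_t$ is nearly constant. The one after it removes that assumption. They are proved in Subsections \ref{sub:conc} and \ref{sub:sample}.

\begin{lemma}\label{lem:conc}
Let $k>m$, and let $t\mapsto\hat z_t$ be any deterministic step function. For every $M$,
\[
W(M)\le\big(1+G(m/k)\big)R+1+\frac1{k-m}\int_1^\infty\E\big[|Z_t-\hat z_t|\,(Y_t+k)\big]\frac{dt}{t^2}.
\]
\end{lemma}

\begin{lemma}\label{lem:sample}
If $k\to\infty$ and $m/k\to\gamma\in(0,1)$, then $\limsup g(m,k)\le G(\gamma)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Part 1 follows from Lemma \ref{lem:lower} and Corollary \ref{cor:upper}. For part 2, by compactness and the continuity of $G$, it suffices to show that $g(m,k)\to G(\gamma)$ whenever $k\to\infty$ and $m/k\to\gamma\in[0,1]$. For $\gamma=0$ this follows from part 1, as $G(0)=1/e$. For $\gamma=1$ it follows from part 1 and Lemma \ref{lem:lower}, as $G(1)=1$. For all other $\gamma$ it follows from Lemmas \ref{lem:lower} and \ref{lem:sample}.
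\end{proof}

\subsection{Proof of Lemma \ref{lem:pivot}}\label{sub:pivot}

Call a bid \emph{high} if it is at least $t$, and \emph{low} otherwise. Let $M'$ be any mechanism for the strong bidders that sells only to high bids. We modify it as follows. Order the bidders uniformly at random, and for $0\le j\le k$ let
\[
\nu_j=j+\#\{\text{high bids after position }j\}=N_t+\#\{\text{low bids in the first }j\text{ positions}\}.
\]
The bidder in position $j$ is a \emph{pivot} if $\nu_j\le m$. Each pivot is offered an item at price $1$. Each non-pivot gets the allocation and payment that $M'$ gives him on the full profile. By the first formula for $\nu_j$, a bidder cannot affect whether he is a pivot. So the new mechanism is truthful and individually rational.

The sequence $\nu_j$ goes from $N_t$ to $k$ in steps of $0$ or $1$. If $N_t>m$ there are no pivots, and the allocation is that of $M'$. If $N_t\le m$, the pivots occupy the first $j$ positions, where $j$ is the last index with $\nu_j=m$. The pivots and the high non-pivots are then exactly $m$ bidders. In both cases the allocation is feasible.

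Suppose that $N_t\le m$ and fix a high bidder. The number of low bids before him is uniform on $\{0,\dots,k-N_t\}$, and he is a non-pivot exactly when it exceeds $m-N_t$. This has probability $\varphi_k(N_t)$. So, for every value of $N_t$, each high bidder is a non-pivot with probability $\varphi_k(N_t)$, and the expected number of pivots is $m-Z_t$. On the support every pivot buys. Hence
\begin{equation}\label{eq:pivot}
R\ge m-\E[Z_t]+\E\big[\varphi_k(N_t)\cdot(\text{revenue of $M'$ at }v)\big].
\end{equation}

First let $M'$ be the $(m+1)$-st price auction with reserve $t$. Its revenue is at least $t\min(N_t,m)$, so \eqref{eq:pivot} gives $R\ge m+(t-1)\E[Z_t]$. Next let $M'$ have the monotone allocation $x_i(v)\one[v_i\ge t]$. Its thresholds are $\max(\theta_i(u),t)$, so a high bidder pays at least $Y_{t,i}$. A low bidder has $Y_{t,i}=0$. The revenue of $M'$ is thus at least $Y_t$, and \eqref{eq:pivot} gives the second inequality. \qed

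\subsection{Proof of Lemma \ref{lem:conc}}\label{sub:conc}

Let $\gamma=m/k$. If $R\ge k$ then $W(M)\le(1+\gamma)R\le(1+G(\gamma))R$. So assume that $R<k$, and let $\alpha=\frac{R-m}{k-m}\in[0,1)$.

Fix $t$, and write $\bar z=\E[Z_t]$ and $\Delta_t=\E[|Z_t-\hat z_t|(Y_t+k)]$. Since $\E[Y_t]<k$,
\[
\E[Z_tY_t]\ge\bar z\,\E[Y_t]-\E\big[|Z_t-\hat z_t|Y_t\big]-|\hat z_t-\bar z|\,\E[Y_t]\ge\bar z\,\E[Y_t]-\Delta_t .
\]
We also have $(k+1)\varphi_k(N)\ge k-m+z_k(N)$, with equality for $N\le m$. The second inequality of Lemma \ref{lem:pivot} therefore gives
\[
\E[Y_t]\le(k+1)\,\frac{R-m+\bar z}{k-m+\bar z}+\frac{\Delta_t}{k-m}.
\]
The first fraction is less than $1$ and increases with $\bar z$. Substituting $\bar z\le\frac{R-m}{t-1}$, and recalling that $\E[Y_t]\le R$,
\[
\E[Y_t]\le\min\Big(R,\frac{k\alpha t}{t-1+\alpha}\Big)+1+\frac{\Delta_t}{k-m}.
\]

It remains to show that
\[
I:=m+\int_1^\infty\min\Big(R,\frac{k\alpha t}{t-1+\alpha}\Big)\frac{dt}{t^2}\le(1+G(\gamma))R .
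\]
If $\alpha=0$ then $I=m=R$. Otherwise let $s=\frac{m(1-\alpha)}{k\alpha}>0$. From $R=k\alpha+m(1-\alpha)$ we get $1+s=\frac R{k\alpha}$ and $\frac mR=\frac{s+\gamma}{1+s}$. The two terms of the minimum cross at $t=R/m$, so
\[
I=m+(R-m)+\frac{k\alpha}{1-\alpha}\ln\frac R{k\alpha}=R+m\,\frac{\ln(1+s)}s=R\left(1+\frac{(s+\gamma)\ln(1+s)}{s(1+s)}\right).
\]
This is at most $(1+G(\gamma))R$. \qed

\subsection{Proof of Lemma \ref{lem:sample}}\label{sub:sample}

Throughout, the constants in $O(\cdot)$ depend only on $\gamma$. Let $\beta=\lceil\sqrt k\rceil$ and $k'=k-\beta$. For large $k$, both $m$ and $k'-m$ are $\Omega(k)$. Fix a market and a mechanism $M$, and draw a uniformly random set $B$ of $\beta$ strong bidders, independently of the values.

Condition on $(B,v_B)$, and let $R'$ be the optimal revenue from the other $k'$ strong bidders under their conditional distribution. A seller can read the bids in $B$, sell nothing to $B$, and run a nearly optimal conditional mechanism on the rest. Hence $\E[R']\le R$.

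Let $N_t^B$ and $N_t'$ count the values that are at least $t$ inside and outside $B$, respectively. Put
\[
Z_t'=z_{k'}(N_t'),\qquad\hat z_t=z_{k'}\big(\lfloor k'N_t^B/\beta\rfloor\big),\qquad Y_t'=\sum_{i\notin B}Y_{t,i}.
\]
The step function $\hat z_t$ is determined by $(B,v_B)$. Apply Lemma \ref{lem:conc} to the conditional market and to $M$ with the bids in $B$ fixed, and then average over $(B,v_B)$. Since $\E[Y'_t]=(1-\beta/k)\E[Y_t]$ and $Y_t'\le Y_t$, we obtain
\begin{equation}\label{eq:avg}
W(M)-\frac{\beta R}k\le\big(1+G(m/k')\big)R+1+\frac1{k'-m}\int_1^\infty\E\big[|Z'_t-\hat z_t|(Y_t+k)\big]\frac{dt}{t^2}.
\end{equation}

To bound the last term, fix $v$ and $t$, so that only $B$ is random. The ratio $N_t^B/\beta$ has mean $N_t/k$ and variance at most $\frac1{4\beta}$. Also $|N_t'-k'N_t/k|\le\beta$. Therefore
\[
\E_B\big|N_t'-\lfloor k'N_t^B/\beta\rfloor\big|\le\beta+\frac k{2\sqrt\beta}+1=O(k^{3/4}).
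\]
The increment $z_{k'}(N+1)-z_{k'}(N)$ equals $\frac{(k'-m)(k'+1)}{(k'-N)(k'-N+1)}$ for $N<m$, equals $\frac m{k'-m+1}$ for $N=m$, and is $0$ for $N>m$. All of these are at most $\frac{k'+1}{k'-m}=O(1)$. Hence $\E_B|Z_t'-\hat z_t|=O(k^{3/4})$, uniformly in $v$ and $t$.

As $Y_t$ does not depend on $B$, the last term of \eqref{eq:avg} is $O(k^{-1/4})(R+k)$. Since $R\ge m=\Omega(k)$ and $G$ is continuous, $W(M)\le(1+G(\gamma)+o(1))R$, uniformly over the market and over $M$. Lemma \ref{lem:bench} completes the proof. \qed

\appendix

\section{Missing Proofs}

\subsection{The Limit of $\sigma_L$}\label{app:sigma}

By the first item of Lemma \ref{lem:facts},
\[
\sigma_L=\E[t_0/h]=1-t_0\int_{t_0}^\infty\Pr[h>z]\,\frac{dz}{z^2}.
\]
As $L\to\infty$, the mesh of $\cT$ tends to $0$ and $t_L\to\infty$. So $\Pr[h>z]\to\frac{cz}{t_0(z-\lambda)}$ for every $z\ge t_0$. By dominated convergence,
\[
\lim_{L\to\infty}\sigma_L=1-c\int_{t_0}^\infty\frac{dz}{z(z-\lambda)}=1-\frac c\lambda\ln\frac{t_0}{t_0-\lambda}=1-\frac c\lambda\ln\Big(1+\frac\lambda c\Big).
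\]

\subsection{Properties of $G$}\label{app:G}

Let $\psi_\gamma(s)=\frac{(s+\gamma)\ln(1+s)}{s(1+s)}$. It extends continuously to $s\in[0,\infty]$ with $\psi_\gamma(0)=\gamma$ and $\psi_\gamma(\infty)=0$. In particular $G(\gamma)\ge\gamma$.
\begin{enumerate}
\item The function $\psi_\gamma(s)$ is affine in $\gamma$ with slope in $[0,1]$, so $G$ is $1$-Lipschitz. Also $G(0)=\max_{u>1}\frac{\ln u}u=1/e$.
\item Let $0<\gamma<1$. For $0<s<\infty$ we have $\psi_\gamma(s)<\frac{\ln(1+s)+\gamma}{1+s}\le e^{\gamma-1}$. Both boundary values are also below $e^{\gamma-1}$. By compactness, $G(\gamma)<e^{\gamma-1}$.
\item To see that $G(\gamma)=\gamma$ for $\gamma\ge\frac23$, note that $\psi_\gamma(s)-\gamma$ is non-increasing in $\gamma$. So it suffices to show that $\psi_{2/3}(s)\le\frac23$, that is, $\ln(1+s)\le\frac{2s(1+s)}{3s+2}$. Both sides vanish at $s=0$, and their derivatives satisfy $\frac1{1+s}\le\frac{6s^2+8s+4}{(3s+2)^2}$.
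\end{enumerate}

\end{document}
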